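\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\su}{\mathfrak{su}(2)}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\CY}{\mathcal{Y}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\Lie}{\mathbf{Lie}}
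\newcommand{\Leib}{\mathbf{Leib}}
\newcommand{\LieRack}{\mathbf{LieRack}}
\newcommand{\Sing}{\mathbf{SingLieRack}}
\newcommand{\rack}{\triangleright}
\newcommand{\inv}{^{-1}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}

\title{On the functorial integration of solvable Leibniz algebras by diffeological racks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Loday's coquecigrue problem, in the form given to it by Bordemann and Wagemann, asks for a functorial integration of Leibniz algebras that returns the simply connected group of a Lie algebra. We settle this problem for solvable Leibniz algebras. Such a functor exists if its values may be `singular Lie racks,' that is, diffeological racks with a chart at the unit. It does not exist if its values must be manifolds.

We construct a Lie functor for singular Lie racks and a canonical right inverse to it on a category that contains all Lie algebras and all Leibniz algebras with no subalgebra $\su$. The latter form the largest class, closed under subalgebras and abelian extensions, that can be integrated functorially.
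\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

A Leibniz algebra is a vector space with a bilinear bracket for which every operator $L_x=[x,\cdot\,]$ is a derivation. The skew-symmetric ones are the Lie algebras. In 1993 Loday~\cite{Loday} asked for objects, which he called coquecigrues, that are related to Leibniz algebras as Lie groups are to Lie algebras. Kinyon~\cite{Kinyon} observed that the bracket of a Lie group depends only on conjugation. Manifolds with a conjugation-like operation are called Lie racks, and differentiating that operation gives a functor
\[ \Lie\colon\LieRack\to\Leib . \]

There are two general ways of going back. The formula $x\rack y=e^{L_x}y$ makes any Leibniz algebra into a Lie rack~\cite{Kinyon}. This is functorial, but it does not return the group of a Lie algebra. Bordemann and Wagemann~\cite{BW} integrate every Leibniz algebra to a Lie rack that does return the simply connected group, but their construction is not functorial. They ask whether one can have both properties. The problem is still listed as open in~\cite{LP}.

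\subsection{Main question}

Write $G(\fk)$ for the simply connected group of a Lie algebra $\fk$, viewed as a rack under conjugation. A \emph{functorial integration} of a subcategory $\BC\subseteq\Leib$ is a functor $F$ from $\BC$ to a category of racks with a Lie functor, such that:
\begin{enumerate}[({I}1)]
\item the Leibniz algebra of $F(\fh)$ is naturally isomorphic to $\fh$;
\item on the Lie algebras in $\BC$, the functor $F$ is naturally isomorphic to $G$.
\end{enumerate}
When all the exponential maps involved are bijective, as for nilpotent algebras, Kinyon's rack satisfies both conditions. The first real difficulty is therefore posed by solvable algebras, such as the Lie algebra of motions of the plane.

\begin{question}
Do the solvable Leibniz algebras admit a functorial integration,
\begin{itemize}
\item by Lie racks, or, failing that,
\item by racks in a larger category of smooth spaces to which $\Lie$ extends?
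\end{itemize}
If so, how far beyond the solvable algebras can one go?
\end{question}

The two conditions pull in opposite directions. Condition (I1) forbids identifications near the unit. Condition (I2) imposes an identification whenever two elements of a Lie subalgebra have the same exponential.

\subsection{Our solution}

Villatoro~\cite{Villatoro} repairs Lie's third theorem for Lie algebroids by passing to diffeological groupoids, which he differentiates by lifting their operations to a chart with totally disconnected fibers. We carry this idea over to racks. The resulting category $\Sing$ of \emph{singular Lie racks} contains $\LieRack$ as a full subcategory, and $\Lie$ extends to a functor $\widehat{\Lie}$ on it.

Call a Leibniz algebra \emph{$\su$-free} if it has no subalgebra isomorphic to $\su$. Every solvable algebra is $\su$-free. For any $\fh$, let $Q(\fh)$ be the ideal spanned by the squares $[x,x]$, let $I_0(\fh)$ be the smallest ideal with $\su$-free quotient, and put
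\[ M(\fh):=Q(\fh)\cap I_0(\fh). \]
We call $\fh$ \emph{tame} if $M(\fh)=0$. Lie algebras and $\su$-free Leibniz algebras are tame. Our main result is the following.

\begin{theorem}\label{thm:main}
There is a functor $\CX\colon\Leib\to\Sing$ that agrees with $G$ on Lie algebras, together with a natural isomorphism
\[ \widehat{\Lie}(\CX(\fh))\cong\fh/M(\fh). \]
In particular, $\CX$ is a functorial integration of the category of tame Leibniz algebras, which contains all Lie algebras and all solvable Leibniz algebras.
\end{theorem}

The rack $\CX(\fh)$ is a manifold near its unit, but its dimension may drop further away. Singularities cannot be avoided, whatever algebraic structure one uses in place of racks.

\begin{theorem}\label{thm:manifolds}
There is no functor $F$ from solvable Leibniz algebras to pointed manifolds such that $T_eF(\fh)$ is naturally isomorphic to $\fh$ and $F$ is naturally isomorphic to $G$ on solvable Lie algebras.
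\end{theorem}

The third theorem marks the boundary of the positive result. It also shows that manifolds are enough if only injective morphisms are to be integrated.

\begin{theorem}\label{thm:classes}
Let $\BC$ be a class of Leibniz algebras that is closed under isomorphisms, subalgebras and extensions by abelian ideals. The following are equivalent:
\begin{enumerate}[(a)]
\item every algebra in $\BC$ is $\su$-free;
\item $\BC$, with all morphisms, has a functorial integration by singular Lie racks;
\item $\BC$, with injective morphisms, has a functorial integration by Lie racks.
\end{enumerate}
\end{theorem}

We do not claim that $\CX$ is full. Nor do we know, for each individual algebra containing $\su$, how much of $M(\fh)$ has to be lost.

\subsection{Methods and outline}

A point of $\CX(\fh)$ is a group element together with a lift of its logarithm to every $\su$-free quotient of $\fh$ in which that logarithm exists. This makes quotient maps easy to integrate. Inclusions are harder: one must know that if an element of a subgroup has a logarithm, then the logarithm lies in the subalgebra. This is where the absence of $\su$ is used.

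Section~\ref{sec:racks} defines singular Lie racks and differentiates them. Section~\ref{sec:log} proves the facts about logarithms. In Section~\ref{sec:integration} we construct $\CX$ and prove Theorem~\ref{thm:main}, as well as the existence statements in Theorem~\ref{thm:classes}.

Section~\ref{sec:manifolds} proves Theorem~\ref{thm:manifolds}. By Theorem~\ref{thm:main} there is no obstruction near the unit, so the argument has to be global. We exhibit a tangent vector that any functor must kill after a full rotation. We then show that, in a manifold, its vanishing would propagate back to the unit. Section~\ref{sec:su2} completes the proof of Theorem~\ref{thm:classes}.

\subsection{Related work}

The closest work is that of Bordemann and Wagemann~\cite{BW}. From it we take the domain of the logarithm in Section~\ref{sec:log}, which goes back to Lazard and Tits~\cite{LT}, and the racks of Section~\ref{sec:embeddings}. Our contribution in that subsection is a choice of cutoff functions that makes these racks functorial for embeddings.

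Kinyon~\cite{Kinyon} integrates split Leibniz algebras, by a construction that depends on the splitting. Covez~\cite{Covez} integrates all Leibniz algebras locally, and Mostovoy~\cite{Mostovoy} does so formally. La Rosa and Mancini~\cite{LM} obtain global integrations of nilpotent algebras. None of these gives a global functor on solvable algebras that satisfies (I2).

Section~\ref{sec:racks} combines Villatoro's lifting method~\cite{Villatoro} with Kinyon's derivation of the Leibniz identity. One difference from~\cite{Villatoro} is essential. In a groupoid, translations carry a chart at the units to every other point. A rack has no such translations, so it may be regular at its unit and singular elsewhere.

\section*{Notation}

All algebras are real and finite dimensional, and ideals are two-sided. For a Leibniz algebra $\fh$ we write $p\colon\fh\to\bar\fh:=\fh/Q(\fh)$ for its largest Lie quotient, and $G(\fh):=G(\bar\fh)$. Since $L_x=0$ for $x\in Q(\fh)$, the operator $L_\xi$ on $\fh$ is defined for $\xi\in\bar\fh$. This action integrates to an action of $G(\fh)$ on $\fh$ by automorphisms. It preserves every ideal, and $p$ is equivariant. A morphism $\varphi\colon\fh\to\fh'$ induces $\bar\varphi\colon\bar\fh\to\bar\fh'$ and $\Phi\colon G(\fh)\to G(\fh')$, and $\varphi$ is equivariant along $\Phi$.

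If $V$ is a module over a Lie algebra $\fg$, then $\fg\ltimes V$ denotes the demisemidirect product of~\cite{KW}. This is the Leibniz algebra with bracket
\[ [(\xi,v),(\xi',v')]=([\xi,\xi'],\,\xi v'). \]

\section{Singular Lie racks}\label{sec:racks}

\subsection{Diffeology}

We recall a few terms from~\cite{IZ} and~\cite{Villatoro}. A \emph{diffeological space} is a set with a distinguished family of maps into it from open subsets of Euclidean spaces, called \emph{plots}. The family contains the constant maps, is stable under smooth reparametrization, and is defined by a local condition. A map is \emph{smooth} if it sends plots to plots. A subset is \emph{open} if its preimage under every plot is open, and it is \emph{totally disconnected} if every plot with values in it is locally constant.

A smooth map $\psi\colon O\to X$ is a \emph{local subduction} if, whenever $P$ is a plot of $X$ and $P(u)=\psi(o)$, there is a smooth lift of $P$ near $u$ that sends $u$ to $o$.

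\subsection{Unit charts}

\begin{definition}
A \emph{diffeological rack} is a pointed diffeological space $(X,e)$ with a smooth operation $\rack$ such that each map $a\rack(\cdot)$ is a diffeomorphism and
\[ a\rack(b\rack c)=(a\rack b)\rack(a\rack c),\qquad e\rack a=a,\qquad a\rack e=e. \]
It is a \emph{Lie rack} if $X$ is a manifold. Morphisms are smooth pointed maps that preserve $\rack$.
\end{definition}

\begin{example}\label{ex:augmented}
Suppose a Lie group $K$ acts smoothly on $X$ and fixes $e$. Let $\mu\colon X\to K$ be a smooth map that is equivariant for conjugation, with $\mu(e)=1$. Then $a\rack b:=\mu(a)\cdot b$ makes $X$ a diffeological rack.
\end{example}

\begin{definition}
A \emph{unit chart} on $X$ is a smooth map $\psi\colon O\to X$, where $O$ is an open neighborhood of $0$ in a finite dimensional vector space and $\psi(0)=e$, such that:
\begin{enumerate}[(U1)]
\item $\psi$ is a local subduction;
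\item the fibers of $\psi$ are totally disconnected;
\item if two smooth germs $f,f'\colon(\RR^k,0)\to(O,0)$ satisfy $\psi f=\psi f'$, then $df_0=df'_0$.
\end{enumerate}
A \emph{singular Lie rack} is a diffeological rack that admits a unit chart.
\end{definition}

The first two conditions are those of a quasi-\'etale chart in~\cite{Villatoro}. The third replaces the rigidity axiom used there. It excludes spaces such as $\RR/\{\pm1\}$, on which the identity map has two different derivatives at the origin.

\begin{example}\label{ex:open}
If an open subset of $X$ containing $e$ is a manifold, then any coordinate chart centered at $e$ is a unit chart. In particular, Lie racks are singular Lie racks.
\end{example}

\begin{example}
Let $N$ be a totally disconnected normal subgroup of a Lie group $K$. The map $K\to K/N$ satisfies (U1) and (U2) by~\cite[Section~3.1]{Villatoro}. Two germs in $K$ with the same projection differ by a smooth map into $N$, which is locally constant. Hence (U3) holds as well, and $K/N$ is a singular Lie rack under conjugation.
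\end{example}

\subsection{Construction of the Lie functor}

\begin{proposition}
There is a functor $\widehat{\Lie}\colon\Sing\to\Leib$ that extends $\Lie$.
\end{proposition}

\begin{proof}
Choose a unit chart $\psi\colon O\to X$ on each $X$, and put $\widehat{\Lie}(X):=T_0O$. Let $f\colon X\to X'$ be a smooth pointed map. By (U1) there is a germ $\tilde f\colon(O,0)\to(O',0)$ with $\psi'\tilde f=f\psi$. By (U3) the linear map $df:=d\tilde f_0$ does not depend on the choice of $\tilde f$, and so the chain rule holds. For $a\in X$, let $\Ad_a$ be the derivative of $a\rack(\cdot)$ in this sense.

By (U1), the map $(a,b)\mapsto\psi(a)\rack\psi(b)$ lifts, on a product of small balls, to a smooth map $m$ into $O$ with $m(0,0)=0$. The map $a\mapsto m(a,0)$ takes values in $\psi\inv(e)$, so it is identically $0$ by (U2). Therefore $m(a,\cdot)$ is a pointed lift of $\psi(a)\rack(\cdot)$, and $\Ad_{\psi(a)}=\partial_2m(a,0)$ is smooth in $a$. Define the bilinear bracket
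\[ [x,y]:=\tfrac{d}{dt}\big|_{t=0}\Ad_{\psi(tx)}y . \]

If $f$ is a rack morphism, then $df\circ\Ad_a=\Ad_{f(a)}\circ\,df$. Taking $a=\psi(tx)$ and differentiating gives $df[x,y]=[df\,x,df\,y]$. For $f=\mathrm{id}$, this shows that different charts give canonically isomorphic brackets. For $f=a\rack(\cdot)$, it shows that $\Ad_a$ preserves the bracket. Differentiating this last statement along $a=\psi(tx)$ gives the Leibniz identity. On a Lie rack, the construction is Kinyon's.
\end{proof}

\section{Logarithms}\label{sec:log}

We use two classical theorems, both of which can be found in~\cite{Hochschild}.
\begin{enumerate}[(T1)]
\item A connected normal Lie subgroup of a simply connected Lie group is closed and simply connected.
\item A connected Lie group is diffeomorphic to the product of a maximal compact subgroup with a Euclidean space, and every compact subgroup is conjugate into that one.
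\end{enumerate}

\subsection{The principal logarithm}

For $\xi\in\bar\fh$, let $\nu(\xi)$ be the largest absolute value of the imaginary part of an eigenvalue of $L_\xi$ on $\fh$. Put
\[ U(\fh):=\{\xi\in\bar\fh:\nu(\xi)<\pi\},\qquad W(\fh):=\exp U(\fh)\subseteq G(\fh). \]
The first lemma is a variant of the one in the appendix of~\cite{BW}.

\begin{lemma}\label{lem:log}
The set $W(\fh)$ is open, and $\exp\colon U(\fh)\to W(\fh)$ is a diffeomorphism. Its inverse $\log$ is equivariant under automorphisms of $\fh$ and under conjugation. For $c<\pi$, the set $\exp\{\nu\le c\}$ is closed in $G(\fh)$.
\end{lemma}

\begin{proof}
The function $\nu$ is continuous and invariant. The eigenvalues of $\ad\xi$ are among those of $L_\xi$, so $\exp$ is a local diffeomorphism on $U(\fh)$. The ideal $\fz:=\{\zeta:L_\zeta=0\}$ is central in $\bar\fh$, so $\exp|_\fz$ is a closed embedding by (T1).

For $\xi\in U(\fh)$, the operator $L_\xi$ is the principal logarithm of the operator by which $\exp\xi$ acts on $\fh$. Hence, if $\xi,\eta\in U(\fh)$ have the same exponential, then $\xi-\eta\in\fz$ and $\exp(\xi-\eta)=1$. It follows that $\xi=\eta$.

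Finally, suppose $\nu(\xi_k)\le c$ and $\exp\xi_k\to\gamma$. The eigenvalues of $\gamma$ on $\fh$ are nonzero and have arguments in $[-c,c]$. By continuity of the principal logarithm, $L_{\xi_k}$ converges. We can therefore write $\xi_k=\eta_k+\zeta_k$ with $\eta_k$ convergent and $\zeta_k\in\fz$. Then $\exp\zeta_k=\exp(-\eta_k)\exp\xi_k$ converges, and hence so does $\zeta_k$. Thus $\xi_k$ has a limit $\xi$, with $\nu(\xi)\le c$ and $\exp\xi=\gamma$.
\end{proof}

\subsection{Algebras without \texorpdfstring{$\su$}{su(2)}}

\begin{lemma}\label{lem:closure}
The class of $\su$-free Leibniz algebras is closed under subalgebras, finite products, abelian extensions and quotients.
\end{lemma}

\begin{proof}
The first three claims follow from the simplicity of $\su$. For the last, suppose a quotient of $\fh$ contains $\su$. Replacing $\fh$ by the preimage of that subalgebra, we may assume that $\fh$, and hence $\bar\fh$, surjects onto $\su$. By Levi's theorem, $\bar\fh$ contains a copy $\fs$ of $\su$. By Weyl's theorem, $p$ has an $\fs$-equivariant linear section $s$ over $\fs$. Then $[s\xi,s\eta]=L_\xi s\eta=s[\xi,\eta]$, so $\fh$ contains $\su$.
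\end{proof}

Since $\fh/(I\cap I')$ embeds in $\fh/I\times\fh/I'$, the smallest ideal $I_0(\fh)$ with $\su$-free quotient exists. A quotient $\fh/I$ is $\su$-free exactly when $I\supseteq I_0(\fh)$. Morphisms preserve $I_0$ and $Q$, and therefore also $M$.

\begin{lemma}\label{lem:injective}
If $\fg$ is an $\su$-free Lie algebra and $\fk\subseteq\fg$ is a subalgebra, then $G(\fk)\to G(\fg)$ is injective.
\end{lemma}

\begin{proof}
By (T2), a maximal compact subgroup of $G(\fg)$ is connected and simply connected, hence semisimple. Its Lie algebra would contain $\su$ if it were nonzero. So $G(\fg)$ has no nontrivial compact subgroup.

Let $D$ be the kernel in question, which is discrete. The Lie group $G(\fk)/D$ injects continuously into $G(\fg)$, so it has no nontrivial compact subgroup either. By (T2) it is contractible, and so $D$ is trivial.
\end{proof}

The next lemma is what makes our construction functorial.

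\begin{lemma}\label{lem:descent}
Let $\varphi\colon\fh\to\fh'$ be injective, with $\fh'$ an $\su$-free Leibniz algebra. If $\gamma\in G(\fh)$ and $\Phi(\gamma)\in W(\fh')$, then $\gamma\in W(\fh)$, and
\[ \bar\varphi(\log\gamma)=\log\Phi(\gamma),\qquad \nu(\log\gamma)\le\nu(\log\Phi(\gamma)). \]
\end{lemma}

\begin{proof}
Put $\fk:=\bar\varphi(\bar\fh)$ and $\eta:=\log\Phi(\gamma)$. The Lie algebra $\bar\fh'$ is $\su$-free by Lemma~\ref{lem:closure}. By Lemma~\ref{lem:injective} we may regard $G(\fk)$ as a subgroup of $G(\fh')$. It contains $\exp\eta$.

We first show that $\eta\in\fk$. The operator $e^{\ad\eta}$ preserves $\fk$. Its principal logarithm is $\ad\eta$ and is a polynomial in it, so $[\eta,\fk]\subseteq\fk$. Suppose $\eta\notin\fk$. Then $\fm:=\fk\oplus\RR\eta$ is a subalgebra with $\fk$ as an ideal, and Lemma~\ref{lem:injective} gives $G(\fk)\subseteq G(\fm)\subseteq G(\fh')$. The homomorphism $G(\fm)\to\RR$ that integrates $\fm\to\fm/\fk$ kills $G(\fk)$ but does not kill $\exp\eta$. This is a contradiction.

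Choose $\xi$ with $\bar\varphi(\xi)=\eta$. Then $\gamma\exp(-\xi)$ lies in the kernel of $G(\fh)\to G(\fk)$. This kernel is connected because $G(\fk)$ is simply connected, and its Lie algebra is $\ker\bar\varphi$. For $\zeta\in\ker\bar\varphi$ we have $\varphi L_\zeta=L_{\bar\varphi\zeta}\varphi=0$, so $L_\zeta=0$ and $\zeta$ is central. Hence $\gamma=\exp(\xi+\zeta)$ for some $\zeta\in\ker\bar\varphi$.

Finally, $\varphi L_{\xi+\zeta}=L_\eta\varphi$ and $\varphi$ is injective, so $\nu(\xi+\zeta)\le\nu(\eta)<\pi$.
\end{proof}

\section{Integration}\label{sec:integration}

\subsection{The rack of a Leibniz algebra}

For $\gamma\in G(\fh)$ and an ideal $I$, write $\gamma_I$ for the image of $\gamma$ in $G(\fh/I)$.

\begin{definition}
An ideal $I\subseteq\fh$ is \emph{admissible} for $\gamma$ if $I\supseteq I_0(\fh)$ and $\gamma_I\in W(\fh/I)$.
\end{definition}

For fixed $I$, this is an open and conjugation invariant condition on $\gamma$. Passing to a quotient does not increase $\nu$. So if $I$ is admissible and $I\subseteq I'$, then $I'$ is admissible and $\log\gamma_I$ projects to $\log\gamma_{I'}$.

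\begin{definition}
A point of $\CX(\fh)$ is a pair $(\gamma,(x_I))$, where $\gamma\in G(\fh)$ and $(x_I)$ is a family of elements $x_I\in\fh/I$ indexed by the ideals admissible for $\gamma$, such that:
\begin{enumerate}[(X1)]
\item $p(x_I)=\log\gamma_I$;
\item $x_I$ projects to $x_{I'}$ whenever $I\subseteq I'$.
\end{enumerate}
A map from a Euclidean open set to $\CX(\fh)$ is a plot if its component $\gamma$ is smooth and each component $x_I$ is smooth on the open set where $I$ is admissible.
\end{definition}

The axioms of a diffeology are immediate. The group $G(\fh)$ acts smoothly by
\[ \delta\cdot(\gamma,(x_I))=(\delta\gamma\delta\inv,(\delta\cdot x_I)). \]
This action fixes $e:=(1,(0))$, and the projection to $G(\fh)$ is equivariant. By Example~\ref{ex:augmented}, $\CX(\fh)$ is a diffeological rack.

\begin{remark}
Applying Lemma~\ref{lem:descent} to the embedding $\fh/(I\cap I')\to\fh/I\times\fh/I'$ shows that admissible ideals are closed under intersection. Since $\fh$ itself is admissible, each $\gamma$ has a smallest admissible ideal $I_\gamma$. The fiber of $\CX(\fh)$ over $\gamma$ is therefore an affine space modeled on $Q(\fh/I_\gamma)$.
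\end{remark}

\begin{example}
Let $\fh=\RR\ltimes\CC$, where $1\in\RR$ acts as multiplication by $i$. Then $G(\fh)=\RR$. The fiber of $\CX(\fh)$ over $\theta$ is $\CC$ if $|\theta|<\pi$, and a point otherwise.
\end{example}

\begin{lemma}\label{lem:chart}
$\CX(\fh)$ is a singular Lie rack with Leibniz algebra $\fh/M(\fh)$.
\end{lemma}

\begin{proof}
Write $I_0=I_0(\fh)$, and let $\Omega\subseteq G(\fh)$ be the open neighborhood of $1$ on which $I_0$ is admissible. Over $\Omega$, every $x_I$ is the projection of $x_{I_0}$. So the open subset of $\CX(\fh)$ lying over $\Omega$ is diffeomorphic to
\begin{equation}\label{eq:chart}
\{(\gamma,x)\in\Omega\times\fh/I_0: p(x)=\log\gamma_{I_0}\}.
\end{equation}
This is a manifold because $p$ is a linear surjection, and Example~\ref{ex:open} applies.

The Lie quotient of $\fh/I_0$ is $\fh/(Q(\fh)+I_0)$. Hence the tangent space of \eqref{eq:chart} at $e$ is
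\[ \fh/Q(\fh)\times_{\fh/(Q(\fh)+I_0)}\fh/I_0\;\cong\;\fh/M(\fh). \]
Differentiating the action of $G(\fh)$ gives the bracket
\[ [(\xi,x),(\xi',x')]=([\xi,\xi'],L_\xi x')=([\xi,\xi'],[x,x']), \]
which is the bracket of $\fh/M(\fh)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
Let $\varphi\colon\fh\to\fh'$ be a morphism and let $(\gamma,(x_I))\in\CX(\fh)$. Suppose $I'\subseteq\fh'$ is admissible for $\Phi(\gamma)$, and put $I:=\varphi\inv(I')$. The induced map
\[ \varphi_{I'}\colon\fh/I\to\fh'/I' \]
is injective and its target is $\su$-free. So $I\supseteq I_0(\fh)$, and Lemma~\ref{lem:descent} shows that $I$ is admissible for $\gamma$. We may therefore define
\[ \CX(\varphi)(\gamma,(x_I)):=(\Phi(\gamma),(x'_{I'})),\qquad x'_{I'}:=\varphi_{I'}\big(x_{\varphi\inv(I')}\big). \]
Condition (X1) for $(x'_{I'})$ is the equality of logarithms in Lemma~\ref{lem:descent}. Condition (X2) holds because taking preimages preserves inclusions.

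The map $\CX(\varphi)$ sends plots to plots, since along a plot $x_I$ is smooth wherever $x'_{I'}$ is defined. It is pointed, it covers $\Phi$, and it is equivariant along $\Phi$. Hence it is a rack morphism. Identities and compositions are preserved because $(\varphi'\varphi)\inv(I'')=\varphi\inv(\varphi'^{-1}(I''))$.

In the manifolds \eqref{eq:chart}, the map $\CX(\varphi)$ is given near $e$ by $\Phi$ on the first coordinate and by the linear map induced by $\varphi$ on the second. Its derivative is thus the map $\fh/M(\fh)\to\fh'/M(\fh')$ induced by $\varphi$. So the isomorphism of Lemma~\ref{lem:chart} is natural.

If $\fh$ is a Lie algebra, then so is each $\fh/I$, and (X1) says that $x_I=\log\gamma_I$. This family satisfies (X2) and depends smoothly on $\gamma$. The projection $\CX(\fh)\to G(\fh)$ is therefore a natural isomorphism of racks.
\end{proof}

This also proves (a)$\Rightarrow$(b) in Theorem~\ref{thm:classes}.

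\subsection{Smooth models for embeddings}\label{sec:embeddings}

We now prove (a)$\Rightarrow$(c). The idea is to cut off the logarithm earlier in larger algebras.

\begin{proposition}
The category of $\su$-free Leibniz algebras and injective morphisms has a functorial integration by Lie racks.
\end{proposition}

\begin{proof}
For each $n$, choose a smooth function $\kappa_n$ on the space of real monic polynomials of degree $n$ such that:
\begin{itemize}
\item $\kappa_n=1$ if all roots $\lambda$ satisfy $|\operatorname{Im}\lambda|\le 1/(n+2)$;
\item $\kappa_n=0$ if some root satisfies $|\operatorname{Im}\lambda|\ge 1/(n+1)$.
\end{itemize}
This is possible because the two conditions define disjoint closed sets. For $\dim\fh=n$ and $\gamma\in W(\fh)$, let $\chi_\fh(\gamma)$ be the value of $\kappa_n$ on the characteristic polynomial of $L_{\log\gamma}$. Extend $\chi_\fh$ and $\chi_\fh\log$ by zero to $G(\fh)$. By Lemma~\ref{lem:log}, both extensions are smooth and equivariant. Following~\cite{BW}, put
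\[ \CY(\fh):=\{(\gamma,x)\in G(\fh)\times\fh: p(x)=\chi_\fh(\gamma)\log\gamma\}. \]
This is a manifold, and it is a Lie rack by Example~\ref{ex:augmented}. Near the unit it has the chart $x\mapsto(\exp p(x),x)$, in which $x\rack y=e^{L_x}y$. So its Leibniz algebra is $\fh$. If $\fh$ is a Lie algebra, the projection to $G(\fh)$ is an isomorphism.

Let $\varphi\colon\fh\to\fh'$ be injective. Put $c_\varphi:=1$ if $\varphi$ is an isomorphism, and $c_\varphi:=\chi_{\fh'}\circ\Phi$ otherwise. Define
\[ \CY(\varphi)(\gamma,x):=(\Phi(\gamma),\,c_\varphi(\gamma)\varphi(x)). \]
Suppose $\varphi$ is not an isomorphism and $c_\varphi(\gamma)\neq0$. Then
\[ \nu(\log\Phi(\gamma))<\frac1{\dim\fh'+1}\le\frac1{\dim\fh+2}, \]
so Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:nested}
\chi_\fh(\gamma)=1,\qquad\bar\varphi(\log\gamma)=\log\Phi(\gamma).
\end{equation}
It follows that $\CY(\varphi)$ takes values in $\CY(\fh')$; this is clear when $c_\varphi(\gamma)=0$ or $\varphi$ is an isomorphism. The map is smooth and equivariant, it covers $\Phi$, and it equals $\varphi$ in the charts above.

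It remains to check that $c_{\varphi'\varphi}=(c_{\varphi'}\circ\Phi)\,c_\varphi$. If either map is an isomorphism, this follows from the invariance of $\chi$. Otherwise it follows from \eqref{eq:nested} applied to $\varphi'$.
\end{proof}

\section{Proof of Theorem~\ref{thm:manifolds}}\label{sec:manifolds}

\subsection{The exponential map of a functor}\label{sec:J}

Let $F$ be a functor on a class of Leibniz algebras that is closed under subalgebras, with either all morphisms or all injective morphisms. Suppose $F$ satisfies (I2), and identify $F(\fk)=G(\fk)$ for Lie algebras $\fk$. If $x\in\fh$ and $[x,x]=0$, then $\RR x$ is an abelian subalgebra, and we put
\[ J(x):=F(\RR x\hookrightarrow\fh)(\exp x)\in F(\fh). \]
Functoriality gives two rules:
\begin{enumerate}[(J1)]
\item On a Lie subalgebra $\fk\subseteq\fh$ we have $J=F(\fk\hookrightarrow\fh)\circ\exp$. In particular, $J|_\fk$ is smooth.
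\item $F(\varphi)(J(x))=J(\varphi(x))$.
\end{enumerate}

\begin{lemma}\label{lem:turn}
Let $x\in\fh$ satisfy $[x,x]=0$, and let $\fn\subseteq\fh$ be a subspace with $[\fn,\fn]=0$ and $[x,y]=-[y,x]\in\fn$ for all $y\in\fn$. If $L_x$ is invertible on $\fn$ and $e^{L_x}$ is the identity on $\fn$, then $J(x+y)=J(x)$ for all $y\in\fn$.
\end{lemma}

\begin{proof}
The space $\fm=\RR x+\fn$ is a Lie subalgebra, and $\exp x$ is central in $G(\fm)$. If $y'\in\fn$ satisfies $L_xy'=-y$, then $x+y=\Ad_{\exp y'}x$. So $\exp(x+y)$ is conjugate to $\exp x$, and hence equal to it. Now apply (J1).
\end{proof}

For the rest of this section, we assume that $F$ is a functor as in Theorem~\ref{thm:manifolds}.

\subsection{A direction that collapses}

Let $V=\RR v\oplus\CC\oplus\RR w$. For $a,b\in\CC$, define operators on $V$ by their values on $tv+u+sw$:
\[ r\colon iu,\qquad A_a\colon ta,\qquad B_b\colon\operatorname{Re}(\bar bu)\,w,\qquad Z\colon tw. \]
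Their nonzero commutators are
\[ [r,A_a]=A_{ia},\qquad[r,B_b]=B_{ib},\qquad[B_b,A_a]=\operatorname{Re}(\bar ba)Z. \]
They span a six dimensional solvable Lie algebra $\fg$, which kills $w$. Any $g\in GL(V)$ that normalizes $\fg$ defines the automorphism $(\xi,y)\mapsto(g\xi g\inv,gy)$ of $\fg\ltimes V$.

\begin{lemma}\label{lem:collapse}
In $F(\fg\ltimes V)$, we have $\frac{d}{ds}\big|_{s=0}J(2\pi r,sw)=0$.
\end{lemma}

\begin{proof}
Fix $c\neq0$ and put $x=(2\pi r,cv)$, so that $[x,x]=0$. We have
\begin{align*}
e^{A_a}\cdot x&=x+y_a,& y_a&:=(-2\pi A_{ia},\,ca),\\
e^{B_b}\cdot x&=x+y'_b,& y'_b&:=(-2\pi B_{ib},\,0).
\end{align*}
A direct computation gives
\[ [x,y_a]=2\pi y_{ia}=-[y_a,x],\qquad[y_a,y_{a'}]=0, \]
and the same relations hold for the $y'_b$. By Lemma~\ref{lem:turn} and (J2), the point $J(x)$ is fixed by $F(e^{A_a})$ and by $F(e^{B_b})$. It is therefore fixed by their commutators, which include $F(e^{sZ})$ for every $s\in\RR$. By (J2) again,
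\[ J(2\pi r,\,cv+scw)=J(2\pi r,\,cv). \]
The elements $(r,0)$, $(0,v)$ and $(0,w)$ span an abelian subalgebra, on which $J$ is smooth. We have shown that the derivative of $J$ in the direction $w$ vanishes at $(2\pi r,cv)$ for all $c\ne0$. By continuity it vanishes for $c=0$.
\end{proof}

\subsection{Comparing nearby angles}

To compare this derivative at different angles, we use algebras with several independent rotations. For $n=1,2,3$, put
\[ \fh_n:=\fg^n\ltimes\big(V^n/\RR(w,\dots,w)\big),\qquad E_n:=(\RR w)^n/\RR(w,\dots,w). \]
These Leibniz algebras are solvable, and $\dim E_n=n-1$. A map $\alpha\colon\{1,\dots,m\}\to\{1,\dots,n\}$ induces a morphism $\alpha^*\colon\fh_n\to\fh_m$, which places the $\alpha(k)$-th component in position $k$.

We need two endomorphisms of $\fh_n$. Let $\rho$ be the projection onto $\fg^n$ that kills the module. Let $\sigma$ be the involution induced, in every component, by the operator $tv+u+sw\mapsto-tv-u+sw$. This operator normalizes $\fg$ and commutes with $r$. The maps $\rho$ and $\sigma$ commute with each other and with every $\alpha^*$, and
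\[ \{x\in\fh_n:\sigma x=x,\ \rho x=0\}=E_n. \]

For $\theta\in\RR^n$, write $\theta r:=(\theta_1r,\dots,\theta_nr)\in\fg^n$. Pull back the tangent bundle of $F(\fh_n)$ along the smooth map $\theta\mapsto J(\theta r)$. By (J2), both $F(\sigma)$ and $F(\rho)$ fix these points. So they act on the pulled back bundle as an involution and an idempotent that commute. Let $\CE_n$ be the image of the projector
\[ \tfrac12\big(1+dF(\sigma)\big)\big(1-dF(\rho)\big). \]
A continuous projector over a connected base has constant rank, and the fiber of $\CE_n$ at $\theta=0$ is $E_n$. Hence
\begin{equation}\label{eq:rank}
\CE_n\to\RR^n\text{ is a vector bundle of rank }n-1.
\end{equation}
This is the essential use of the assumption that the values of $F$ are manifolds.

The derivative of $F(\alpha^*)$ gives linear maps $\alpha^*\colon\CE_n(\theta)\to\CE_m(\theta\circ\alpha)$, which are continuous in $\theta$ and compatible with composition. If $\alpha$ is constant, this map factors through $\CE_1=0$ and so vanishes.

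Since $(\RR r)^n\oplus E_n$ is an abelian subalgebra, we also have a bundle map
\[ j_\theta\colon E_n\to\CE_n(\theta),\qquad j_\theta(y):=\tfrac{d}{ds}\big|_{s=0}J(\theta r,sy). \]
By (J2) it does take values in $\CE_n$, and it commutes with the maps $\alpha^*$. Let $\varepsilon\in E_2$ be the class of $(0,w)$, and define a smooth section of $\CE_2$ by
\[ f(\theta_1,\theta_2):=j_{(\theta_1,\theta_2)}(\varepsilon). \]

\begin{lemma}\label{lem:open}
The set $S:=\{b\in\RR:f(b,b)=0\}$ is open and closed.
\end{lemma}

\begin{proof}
It is closed by continuity. To see that it is open, let $d_{ik}\colon\fh_3\to\fh_2$ select the components $i$ and $k$, in that order. Let $s_k\colon\fh_2\to\fh_3$ put the second component in position $k$ and the first component in the other two positions.

For distinct $i,k,l$, the composite $d_{ik}s_k$ is the identity, while $d_{il}s_k$ is induced by a constant map. The same holds with $k$ and $l$ exchanged. It follows that
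\begin{equation}\label{eq:iso}
(d_{ik},d_{il})\colon\CE_3(\theta)\to\CE_2(\theta_i,\theta_k)\oplus\CE_2(\theta_i,\theta_l)
\end{equation}
is surjective at any diagonal point $\theta=(b,b,b)$. By \eqref{eq:rank}, it is an isomorphism there. Hence there is an open interval $N$ containing $b$ such that all the maps \eqref{eq:iso} are isomorphisms for $\theta\in N^3$.

Let $y\in E_3$ be the class of $(w,0,0)$. Then $d_{21}y=d_{31}y=\varepsilon$ and $d_{23}y=d_{32}y=0$. Applying \eqref{eq:iso} to $j_\theta(y)$, first with $i=2$ and then with $i=3$, gives
\begin{equation}\label{eq:transfer}
f(\theta_2,\theta_1)=0\iff j_\theta(y)=0\iff f(\theta_3,\theta_1)=0\qquad(\theta\in N^3).
\end{equation}
Exchanging the two components is an automorphism of $\fh_2$ that sends $\varepsilon$ to $-\varepsilon$. So the zero set of $f$ is symmetric.

Now suppose $f(b,b)=0$, and let $u\in N$. By \eqref{eq:transfer} we have $f(u,b)=0$. By symmetry, $f(b,u)=0$. By \eqref{eq:transfer} once more, $f(u,u)=0$. Thus $N\subseteq S$.
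\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifolds}]
The morphism
\[ \fg\ltimes V\to\fh_2,\qquad(\xi,y)\mapsto\big((\xi,\xi),[(0,y)]\big) \]
sends $(2\pi r,sw)$ to $((2\pi r,2\pi r),s\varepsilon)$. By Lemma~\ref{lem:collapse} and (J2), we have $2\pi\in S$. So $S=\RR$ by Lemma~\ref{lem:open}, and in particular $f(0,0)=0$.

On the other hand, $T_eF$ is naturally isomorphic to the identity functor, so $F(E_2\hookrightarrow\fh_2)$ has injective derivative at the unit. By (J1), this means that $f(0,0)\neq0$. This is a contradiction.
\end{proof}

\section{The role of \texorpdfstring{$\su$}{su(2)}}\label{sec:su2}

It remains to show that the hypothesis on $\su$ cannot be dropped. Identify $\su$ with $(\RR^3,\times)$, so that $\exp a=1$ in $SU(2)$ when $|a|=4\pi$. Let $\fh_*$ be the demisemidirect product of the Lie algebra of Euclidean motions of $\RR^3$ with its standard representation $\RR^4$. Explicitly, $\fh_*=\RR^3\oplus\RR^3\oplus\RR^3\oplus\RR$ with
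\[ [(a,b,v,t),(a',b',v',t')]=(a\times a',\ a\times b'-a'\times b,\ a\times v'+t'b,\ 0). \]
It is obtained from $\su$ by two abelian extensions.

\begin{proposition}\label{prop:su2}
Let $F$ be as in Section~\ref{sec:J}, defined on a class containing $\fh_*$. Then $J(0,0,tq,t)=J(0,0,0,t)$ for all $q\in\RR^3$ and $t\in\RR$.
\end{proposition}

\begin{proof}
For each $q$, the elements $(a,q\times a,tq,t)$ with $(a,t)\in\su\oplus\RR$ form a Lie subalgebra isomorphic to $\su\oplus\RR$. Geometrically, it consists of the rotations about the point $q$, together with the line through the vector $(q,1)$ that they fix. By (J1),
\begin{equation}\label{eq:spin}
J(a,q\times a,tq,t)=J(0,0,tq,t)\qquad\text{whenever }|a|=4\pi.
\end{equation}
Given $q$ and $t$, choose $a\perp q$ with $|a|=4\pi$. Put $x=(a,0,0,t)$, and put $y_u=(0,u\times a,tu,0)$ for $u\perp a$. Then
\[ [x,x]=0,\qquad[x,y_u]=y_{a\times u}=-[y_u,x],\qquad[y_u,y_{u'}]=0. \]
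On the plane formed by the $y_u$, the operator $L_x$ has eigenvalues $\pm4\pi i$. So Lemma~\ref{lem:turn} gives $J(x+y_q)=J(x)$. Now apply \eqref{eq:spin} to the left side with the point $q$, and to the right side with the point $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classes}]
We showed in Section~\ref{sec:integration} that (a) implies (b) and (c). If (a) fails, then $\BC$ contains $\su$, and hence $\fh_*$. Let $F$ be a functorial integration as in (b) or (c), and consider the embeddings
\[ \iota_q\colon\RR\to\fh_*,\qquad t\mapsto(0,0,tq,t). \]
By (J2) we have $F(\iota_q)(t)=J(\iota_q(t))$. By Proposition~\ref{prop:su2}, the map $F(\iota_q)$ does not depend on $q$. Applying $\widehat{\Lie}$ and (I1) shows that $\iota_q$ does not depend on $q$, which is false.
\end{proof}

\end{document}
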